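\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\nn}{\mathbf{n}}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}

\begin{document}
\title{Knotted Hypersurfaces and Their Fold Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The singular points of the vertical projection of a closed hypersurface in $\R^{n+1}$ form a pattern of folds, cusps and higher singularities. We prove a parametric $h$-principle, in all dimensions $n\ge2$, for embeddings whose pattern is exactly prescribed. When the pattern has both convex and concave folds, these embeddings form the homotopy fiber of a map from the space of all embeddings to the space of maps into $S^n$. For surfaces in $\R^3$ this gives a complete obstruction to joining two isotopic embeddings by an isotopy that keeps their folds and cusps, and every value of the obstruction occurs.
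\end{abstract}
\maketitle

\section{Fold Patterns}\label{intro}

A closed surface in $\R^3$, seen from above, is divided by its fold curves into regions that face up and regions that face down. Cusps divide the fold curves further, into arcs along which the enclosed solid is convex in the vertical direction and arcs along which it is concave. We call this decomposition the \emph{pattern} of the surface. A hypersurface in $\R^{n+1}$ has a similar pattern, with more layers.

Hass showed that a surface of genus $g\ge1$ can be isotoped so that its fold curves form an unlink of at most $g$ components, and he determined when a given curve can become one of the fold curves \cite{Hass}. He asked which collections of curves can be the entire fold set, what happens in higher dimensions, and how changes in the projected fold curves relate to isotopies of the surface. Behind these questions is the problem of describing the space of all embeddings that have a given pattern.

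Theorem~\ref{main} solves this problem, in terms of the space of all embeddings, for every pattern with both convex and concave folds and in every dimension $n\ge2$. It shows that a homotopy fibration
$$
\Emb(F,P)\longrightarrow \Emb(F)\longrightarrow \Map(F,S^n)
$$
relates the embeddings of $F$ with pattern $P$ to all embeddings of $F$. No extra singularities are introduced, and nothing is assumed about knotting. In the remaining patterns that occur, all folds are convex and the hypersurface bounds a product.

It follows that one Euler characteristic equation decides whether a hypersurface can be isotoped to have such a pattern. Theorem~\ref{surfaces} then classifies the surfaces with a given pattern. Within one isotopy class, the pattern-preserving isotopy classes correspond bijectively to the elements of an extension of $\ZZ^{2g}$ by $\ZZ$.

\subsection{Background and terminology}

Throughout, $F$ is a closed connected smooth manifold of dimension $n\ge2$, and $\Emb(F)$ is the space of smooth embeddings $e\colon F\to\R^{n+1}$ with the $C^\infty$ topology. The coordinates on $\R^{n+1}$ are $(x_1,\dots,x_n,z)$, the projection $\pi$ forgets $z$, and $f=z\circ e$ is the \emph{height}. The image of $e$ bounds a compact region $M$, with outward unit normal $\nn$. Using $de$ and $\nn$, we identify vector fields along $e$ with sections of $TF\oplus\R$.

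A \emph{pattern} $P$ is a sequence of closed submanifolds
$$
F=\Sigma_0\supset\Sigma_1\supset\dots\supset\Sigma_{n+1}=\emptyset
$$
with splittings $\Sigma_j=\Sigma_j^+\cup\Sigma_j^-$. We require that $\Sigma_j^\pm=\{\pm a_j\ge0\}$ for a function $a_j$ on $\Sigma_j$ whose zero set is regular and equal to $\Sigma_{j+1}$.

A section $w$ of $TF\oplus\R$ \emph{has pattern $P$} if its $\R$-component is a positive function times $a_0$ and, for each $j\ge1$, the function $da_{j-1}(w)$ on $\Sigma_j$ is a positive function times $a_j$. Each condition makes sense because the earlier ones force $w$ to be tangent to $\Sigma_{j-1}$ along $\Sigma_j$. Such sections are nowhere zero and form a convex set. This set is nonempty. Near a point of $\Sigma_j\setminus\Sigma_{j+1}$, extensions of $a_0,\dots,a_{j-1}$ are part of a coordinate system, and we can take $a_0\nn+\sum_{i=1}^{j}a_i\,\partial/\partial a_{i-1}$. A partition of unity combines these local sections.

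An embedding \emph{has pattern $P$} if the vertical field $\partial_z$ along it does, and $\Emb(F,P)$ is the space of such embeddings. A generic embedding has a pattern. The set $\Sigma_1$ is then the singular set of $\pi\circ e$, with folds on $\Sigma_1\setminus\Sigma_2$, cusps on $\Sigma_2\setminus\Sigma_3$, and so on. Folds in $\Sigma_1^+$, such as those on a round sphere, are \emph{convex}, and folds in $\Sigma_1^-$ are \emph{concave}. A pattern is \emph{mixed} if it has folds of both kinds. Every pattern with a cusp is mixed.

\subsection{Motivation and earlier work}

For maps that need not lift to embeddings, prescribed singularities are well understood. Eliashberg constructed maps with prescribed folds \cite{E70}, and Ryabichev treated higher singularities \cite{Ry}. Eliashberg and Mishachev found the homotopy type of the space of equidimensional maps with prescribed folds \cite{EMs}. Theorem~\ref{main} is an embedded counterpart of their result.

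For embeddings, singularities can be simplified if one is allowed to add an uncontrolled number of folds \cite{E72,Spring}. The wrinkled embedding theorem does this in families \cite{EMw}. Menasco and Nichols determined which collections of curves are cusp-free fold sets of embedded $2$-spheres, and they posed the problem of classifying surfaces up to isotopy preserving the fold set \cite{MN}. Our answer differs from the one they give for three fold curves; see Section~\ref{examples}. We know of no earlier parametric theorem for embedded hypersurfaces in which the singular set is exactly prescribed.

Isotopic surfaces have labelled apparent contours that differ by finitely many local moves \cite{BBP}. The lips, beaks and swallowtail moves are the ones that change the pattern. Theorem~\ref{surfaces} says when they can be avoided, much as Trace's theorem does for the first Reidemeister move \cite{Trace}.

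Several ideas in the proof have earlier sources. Patterns of vector fields go back to Morse \cite{Morse}, and Katz studied how they change when the field varies and the height is fixed \cite{Katz}. The absorption of singularities by zigzags, including zigzags that exist only locally in the parameter, comes from \cite{EMs}. We use elementary forms of Gromov's convex integration and of his method for open manifolds \cite{Gromov}. Normal fields that never point straight down appear in work of Rourke and Sanderson \cite{RS}, and our surgery on arcs is Hatcher's \cite{H91}.

\subsection*{Outline}
In Section~\ref{spaces} we prove Theorem~\ref{main}. We first replace the pattern by an open condition on the height, and then arrange this condition outside one small box. In the box we separate the critical points of the two signs, and cover those of the wrong sign by a long strip pulled out of a zigzag. Section~\ref{obstructions} computes the resulting obstructions. Section~\ref{examples} gives examples and questions.

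\section{Embeddings with a Given Pattern}\label{spaces}

Fix a section $w_P$ with pattern $P$. Along an embedding $e$ it becomes a map $G_P(e)\colon F\to\R^{n+1}\setminus0$. Since $\R^{n+1}\setminus0\simeq S^n$, we write $\Map(F,S^n)$ for the space of such maps. The homotopy fiber of $G_P$ consists of the embeddings $e$ equipped with a path from the constant map $\partial_z$ to $G_P(e)$. If $e$ has pattern $P$, then the straight line is such a path, by convexity.

\begin{theorem}\label{main}
For every mixed pattern $P$, this construction is a weak homotopy equivalence from $\Emb(F,P)$ to the homotopy fiber of $G_P\colon\Emb(F)\to\Map(F,S^n)$.
\end{theorem}

The proof occupies the rest of this section.

\subsection{Heights}

For a vector field $v$ along $e$, let $\sigma(e,v)$ be the section $\langle v,\cdot\rangle$ of $T^*F\oplus\R$. Put
$$
\sigma(e)=\sigma(e,\partial_z)=(df,\langle\nn,\partial_z\rangle).
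$$
A \emph{relation} is an open set of nonzero covectors in $T^*F\oplus\R$ whose fibers over $F$ are all contractible. Its projection to $F$ is a Serre microfibration. A Serre microfibration with weakly contractible fibers is a Serre fibration \cite[Lemma 2.2]{Weiss}. So relations have the \emph{extension property}: given a map from a compact polyhedron to $F$, any lift to the relation over a subpolyhedron extends. In particular, the space of sections of a relation is weakly contractible.

Let $\cR^\pm$ be the complement of the rays $\{(0,c):\pm c\le0\}$. Thus $\sigma(e)\in\cR^\pm$ at a point when $\nn\ne\mp\partial_z$ there. A covector lies in $\cR^+\cap\cR^-$ exactly when it is nonzero on $TF$.

Let $H_x$ be the set of values at $x$ of the sections with pattern $P$. For $x\in\Sigma_j\setminus\Sigma_{j+1}$ it is an open half-space, bounded by $T_x\Sigma_j$, in $T_x\Sigma_{j-1}$, or in $T_xF\oplus\R$ if $j=0$. Let $\cR$ consist of the covectors that are positive on some vector of $H_x$. This set is open. Its fiber is star-shaped about any covector that defines the half-space $H_x$, so $\cR$ is a relation. Over $\Sigma_0^\pm$ we have $\cR\subset\cR^\pm$, with equality off $\Sigma_1$. Let $\cS$ be the space of embeddings for which $\sigma(e)$ is a section of $\cR$.

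\begin{lemma}\label{straighten}
The space $\Emb(F,P)$ is contained in $\cS$, and the inclusion is a weak homotopy equivalence.
\end{lemma}

\begin{proof}
The containment holds because $\sigma(e)$ is positive on $\partial_z$. Take a family in $\cS$, parametrized by a ball $K$, that lies in $\Emb(F,P)$ near $\partial K$. A partition of unity gives fields $w$ along these embeddings that have pattern $P$, satisfy $dz(w)=1$, and equal $\partial_z$ over $\partial K$. Extend them to $\R^{n+1}$ with $dz(w)=1$, and with $w=\partial_z$ outside a compact set and over $\partial K$.

Each orbit of $(1-s)\partial_z+sw$ crosses each horizontal hyperplane once. So there is a unique level-preserving diffeomorphism $\Psi_s$ of $\R^{n+1}$ that is the identity for $z\ll0$ and carries this field to $\partial_z$. Along $\Psi_s\circ e$ the field $\Psi_{s*}w$ has pattern $P$, and $dz$ is positive on it. Hence $\Psi_s\circ e$ stays in $\cS$, and $\Psi_1\circ e$ has pattern $P$.
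\end{proof}

\subsection{Formal embeddings}

A \emph{formal embedding} is an embedding $e$ with a path $\sigma_\tau$, $0\le\tau\le1$, of nowhere zero sections of $T^*F\oplus\R$, such that $\sigma_0=\sigma(e)$ and $\sigma_1$ is a section of $\cR$. These form a space $\cF$, which contains $\cS$ as the constant paths.

The homotopy fiber of $G_P$ is the subspace of $\cF$ on which $\sigma_1=\sigma(e,G_P(e))$. Its inclusion is a weak equivalence, since the sections of $\cR$ form a weakly contractible space. For $e\in\Emb(F,P)$, the straight line from $\partial_z$ to $w_P$ gives a path in $\cR$, which shrinks to a constant path. So we must prove that $\Emb(F,P)\subset\cF$ is a weak equivalence.

We work with smooth families of formal embeddings parametrized by a ball $K$, with constant paths near $\partial K$. The parameter $k$ is usually suppressed. Vector fields and differentials on $F\times K$ are taken in the $F$ direction. There are three ways in which we deform a family, none of which changes $\sigma_1$.
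\begin{enumerate}
\item[(M1)] Isotop $e$, and put the reversed track of $\sigma(e)$ at the start of the path.
\item[(M2)] Given an isotopy $\phi_s$ of $F$ starting at the identity, replace $e$ by $e\circ\phi_1$. The new path is $\phi_1^*\sigma_\tau$, followed by $\phi_s^*\sigma_1$ with $s$ running from $1$ to $0$.
\item[(M3)] Write $\sigma_\tau=\sigma(e,v_\tau)$, so that $v_0=\partial_z$. Given an isotopy $e_\tau$ with $e_1=e$, pass to the embedding $e_0$ with the path $\sigma(e_\tau,v_\tau)$. The intermediate stages are $e_s$ with the path $\sigma(e_{\max(s,\tau)},v_\tau)$.
\end{enumerate}
The letter $C$ will denote a closed subset of $F\times K$ containing $F\times\partial K$. A deformation \emph{fixes $C$} if, over $C$, it leaves $e$ and all constant paths unchanged, and changes other paths only by reparametrization and arbitrarily small perturbation.

\begin{lemma}\label{paths}
Let $X,C\subset F\times K$ be compact subpolyhedra, and let $\cR',\cR''$ be relations with $\cR'\subset\cR''$ over $X$. Suppose that over $X$ the paths lie in $\cR''$ and have both ends in $\cR'$, and that over $X\cap C$ they lie in $\cR'$. Then they can be deformed, fixing their ends and $C$, to lie in $\cR'$ over $X$.
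\end{lemma}

\begin{proof}
The extension property for $\cR'$ gives paths over $X$ with the same ends and the same values over $X\cap C$. The extension property for $\cR''$ gives a homotopy from the old paths to the new. Extend this homotopy over $F\times K$, keeping it constant over $C$.
\end{proof}

\subsection{Thin sets}

Let $\eta$ be a vector field on an open subset of $F\times K$. A relatively closed set $L$ is \emph{thin} for $\eta$ if each orbit meets $L$ at a discrete set of times. The zero set of a function $u$ is thin if $u,\eta u,\dots,\eta^qu$ have no common zero. There are three cases that we need.

First, let $\xi$ be the $TF$-component of a section with pattern $P$. By induction, $\xi^ja_0$ is a positive function times $a_j$ on $\Sigma_j$. So $\Sigma_1$ is thin for $\xi$.

Second, let $\eta$ be nowhere zero and let $r$ be a function with $dr\ne0$. The equations $\eta r=\dots=\eta^qr=0$ are triangular in the derivatives of $\eta r$ along $\eta$, so they have codimension $q$ in the jets of $\eta$. Take $q>\dim(F\times K)$. By Thom transversality, after a small perturbation of $\eta$ the level sets of $r$ and the set $\{\eta r=0\}$ are thin.

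Third, let $\eta$ be fixed and nowhere zero. For generic $\eta'$, the set where $\eta'$ is a multiple of $\eta$ is thin. Indeed, since $n\ge2$, it lies locally in the zero set of a component of $\eta'$ transverse to $\eta$, and the same argument applies to this component.

\begin{lemma}\label{raise}
Suppose that $\sigma(e)\in\cR^\pm$, for one fixed sign, on an open set $W\subset F\times K$.
\begin{enumerate}
\item Given a compact subset of $W$, let $h$ be a sufficiently $C^0$-small function supported in it. Then an isotopy supported in $\supp h$ changes the height to $f+h$ and keeps $\sigma(e)\in\cR^\pm$ on $W$.
\item If $L\subset W$ is thin for $\eta$ and $L\cap\{df(\eta)\le0\}$ is compact, then such an isotopy makes $df(\eta)>0$ on $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The field $X=(\nn\pm\partial_z)/(\langle\nn,\partial_z\rangle\pm1)$ on $W$ has $dz(X)=1$ and $\langle X,\nn\rangle=\pm1$. The maps $e+shX$ are graphs in a tubular neighborhood, so they are embeddings, and their heights are $f+sh$. The field $\pm X$ remains outward and transverse to them, so $\nn\ne\mp\partial_z$. This proves (1).

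For (2), choose $\rho$ with compact support in $W$ such that $df(\eta)+\rho>0$ on $L$. Let $\chi_i$ be smooth cutoff functions decreasing to the indicator function of $L\cap\supp\rho$. Write $\Phi_s$ for the flow of $\eta$, fix a small $\delta>0$, and near $\supp\rho$ set
$$
u_i(p)=\int_0^\delta\Big(1-\frac s\delta\Big)\chi_i(\Phi_{-s}p)\,ds,
\qquad\text{so that}\qquad
\eta u_i(p)=\chi_i(p)-\frac1\delta\int_0^\delta\chi_i(\Phi_{-s}p)\,ds .
$$
Both integrals decrease to zero because $L$ is thin. The convergence is uniform on $\supp\rho$ by Dini's theorem. Hence $\rho u_i\to0$ uniformly, and $\eta(\rho u_i)\to\rho$ uniformly on $L$. Apply (1) to $h=\rho u_i$ with $i$ large.
\end{proof}

\subsection{Reduced families}

Let $V\subset F$ be compact. We call $\tau\le1/2$ and $\tau\ge1/2$ the first and second halves of a path. A family is \emph{reduced over $V$} if there are an open set $O\subset F\times K$, a vector field $\eta$ on $O$, and a compact set $Z\subset O\cap(V\times K)$ such that the following hold over $V\times K$.
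\begin{enumerate}
\item[(R1)] The second half of each path lies in $\cR^+$.
\item[(R2)] Off $Z$, the first half is constant.
\item[(R3)] On $O$, the first half lies in $\cR^-$ and $\sigma_{1/2}(\eta)>0$.
\end{enumerate}
We always shrink $O$ toward $O\cap(V\times K)$ so that (R3) holds on all of $O$. In a reduced family, the points over $V$ with $\nn=-\partial_z$ all lie in $O$, while $O$ contains no point with $\nn=\partial_z$.

\begin{lemma}\label{reduce}
Suppose that $\sigma_1\in\cR^+$ over $V\times K$, and that the paths lie in $\cR^+$ over $(V\times K)\cap C$. Then a deformation fixing $C$ makes the family reduced over $V$, with $O\cap C=\emptyset$.
\end{lemma}

\begin{proof}
Write $\sigma_\tau=\sigma(e,v_\tau)$. We may assume that $v_\tau$ is piecewise linear in $\tau$, and we may insert pauses in it. We first construct embeddings $e_\tau$, with fields $Y_\tau$ and $w_\tau$ along them, such that
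\begin{enumerate}
\item[(i)] $Y_\tau$ is outward and transverse to $e_\tau$;
\item[(ii)] over $V\times K$, $w_\tau$ is never a negative multiple of $Y_\tau$;
\item[(iii)] $w_\tau$ is as $C^0$-close to $v_\tau$ as we wish, so that $\langle w_\tau,v_\tau\rangle>0$;
\item[(iv)] $(e_\tau,Y_\tau,w_\tau)=(e,\nn,v_\tau)$ for $\tau=1$ and near $C$.
\end{enumerate}

Work backward from $\tau=1$, one linear piece at a time. Let $(\tilde e,Y,w)$ be the triple at the start of a piece, and let $w'$ be the value of $v_\tau$ at its other end. Let $L\subset V\times K$ be the compact set where the segment $[w,w']$ contains a negative multiple of $Y$. It is disjoint from $C$. Use the tubular coordinates $(x,y)\mapsto\tilde e(x)+yY(x)$, and extend the three fields so that their components do not depend on $y$:
$$
Y=\partial_y,\qquad w=\xi+a\,\partial_y,\qquad w'=\xi'+a'\partial_y .
$$
By (ii), $\xi\ne0$ on the compact set $L_0=L\cap\{a\le0\}$, and $\xi'$ is a multiple of $\xi$ on $L$. After a small perturbation of $\xi'$ near $L_0$, the set $L$ is therefore thin for $\xi$ near $L_0$. The construction in the proof of Lemma~\ref{raise}(2) gives an arbitrarily $C^0$-small function $h$, supported near $L_0$, with $a-\xi h>0$ on $L$.

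Move $\tilde e$ to the graph of $h$, restricting the three extended fields to the moving graph. They change by an arbitrarily small amount, and the linear relations among them do not change. Near $L$, the field $w$ is now outward and transverse.

Next move $Y$ linearly to $Y+\mu w$, where $\mu\ge0$ is large on $L$ and is supported off $C$ in the region where $w$ is outward. This preserves (i) and (ii). We claim that over $V\times K$ the segment $[w,w']$ contains no negative multiple of $Y+\mu w$. On $L$ this holds because the direction of $Y+\mu w$ is close to that of $w$, and the segment misses the origin. Off $L$, an equation $(1-s)w+sw'=-c(Y+\mu w)$ with $c>0$ would give $(1-s+c\mu)w+sw'=-cY$, contrary to the definition of $L$.

We make these two moves during a pause in $v_\tau$. We then move $w$ along the segment to $w'$. This completes the piece, and after finitely many pieces we have (i)--(iv).

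Now let hats denote unit vectors, and put
$$
v'_\tau=(1-\lambda)v_\tau+\lambda(\hat w_\tau+\hat Y_\tau).
$$
Here $\lambda\colon F\times K\to[0,1]$ vanishes near $C$, is supported close to $V\times K$, and equals $1$ at each point of $V\times K$ where the triple ever differs from $(e,\nn,v_\tau)$. Then $\langle v'_\tau,w_\tau\rangle>0$ everywhere. Over $V\times K$ the covector $\sigma(e_\tau,v'_\tau)$ lies in $\cR^+$. Indeed, where $\lambda=1$ it is positive on $Y_\tau$, and elsewhere $v'_\tau$ is a positive multiple of $v_\tau$ plus $\lambda\nn$, and (ii) applies.

Apply (M3), and then push the path linearly from $v_\tau$ to $v'_\tau$ with its ends fixed. Take as first half the segment from $\sigma(e_0)$ to $\sigma(e_0,v'_0)$. The second half is $\sigma(e_\tau,v'_\tau)$ followed by the segment back to $\sigma_1$, and it satisfies (R1).

The covectors of the first half are all positive on $w_0$. So at each point the first half lies entirely in $\cR^+$ or entirely in $\cR^-$. The points of $V\times K$ where it leaves $\cR^+$ form a compact set disjoint from $C$. Choose a neighborhood $O$ of this set, disjoint from $C$, on which the first half lies in $\cR^-$. Choose also a compact neighborhood $Z\subset O$ of the same set in $V\times K$. Where the first half lies in $\cR^+$ we may transfer any terminal portion of it to the second half, and in this way we arrange (R2). Finally, $\sigma_{1/2}$ lies in $\cR^+\cap\cR^-$ on $O\cap(V\times K)$, so it is nonzero on $TF$. This gives $\eta$.
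\end{proof}

\begin{lemma}\label{shrink}
Suppose that a family is reduced over $V$, and that its height is changed by Lemma~\ref{raise} with $W\subset O$ and the minus sign. Then the paths can be adjusted within $O$ so that the family is again reduced, with the same $\eta$ and $O\cap(V\times K)$, and with $Z$ in any given neighborhood of
$$
Z_0=O\cap(V\times K)\cap\{df(\eta)\le0\}.
$$
\end{lemma}

\begin{proof}
Apply (M1), adding the track to the first half and its support to $Z$. The family remains reduced, and $Z_0$ is a compact subset of $Z$. Let $\lambda$ be a cutoff function that equals $1$ on $Z_0$ and is supported in the given neighborhood. Put $\sigma'=(1-\lambda)\sigma_0+\lambda\sigma_{1/2}$. On $O\cap(V\times K)$ the segment from $\sigma'$ to $\sigma_{1/2}$ is positive on $\eta$, so it lies in $\cR^+\cap\cR^-$.

Stereographic projection and the logarithm of the norm make $\cR^-$ a vector bundle. Using that structure, deform the first half linearly to the straight path from $\sigma_0$ to $\sigma'$ followed by the above segment. This changes nothing off $Z$, and we cut it off away from $V\times K$. Now transfer the segment to the second half. What remains is constant where $\lambda=0$.
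\end{proof}

\subsection{Zigzags}

A \emph{crossing arc} is an oriented embedded arc $\gamma\subset F$ that meets $\Sigma_1$ only in its two ends, which are fold points, and has $\dot\gamma\in H_x$ at both ends. It is a \emph{zigzag} of $e$ if $df(\dot\gamma)>0$ along all of $\gamma$.

For a finite union $\Gamma$ of disjoint crossing arcs, let $\cR(\Gamma)\subset\cR$ be the relation obtained by requiring $\sigma(\dot\gamma)>0$ along each arc. The corresponding space $\cS(\Gamma)\subset\cS$ consists of the embeddings that have all these arcs as zigzags.

\begin{lemma}\label{absorb}
If $\Gamma\ne\emptyset$, then $\cS(\Gamma)\subset\cF$ is a weak homotopy equivalence.
\end{lemma}

\begin{proof}
Take a family in $\cF$ that lies in $\cS(\Gamma)$ near $\partial K$. By the extension property we may prolong the paths so that $\sigma_1$ is a section of $\cR(\Gamma)$. Call the family \emph{good} at a point of $F\times K$ if the whole path there lies in $\cR(\Gamma)$. This is an open condition. It suffices to make the family good everywhere while fixing $F\times\partial K$, since the paths can then be shrunk to their initial points.

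Nothing in this proof distinguishes the outward normal from the inward one. So we may assume that some arc of $\Gamma$ lies in $\Sigma_0^-$, and we may use the preceding lemmas with the signs exchanged.

\smallskip\noindent\emph{Step 1: the arcs.}
Let $x$ be the midpoint of an arc $\gamma$ of $\Gamma$, and write $\sigma_\tau=\sigma(e,v_\tau)$. Choose rotations carrying the direction of $v_1(x)$ to that of $v_\tau(x)$, equal to the identity for $\tau=1$ and near $\partial K$. They are the derivatives at $e(x)$ of an ambient isotopy supported near that point. After (M3), the path at $x$ consists of positive multiples of $\sigma_1(x)$, so the family is good near $x$. Now apply (M2) to an isotopy that slides $\gamma$ within itself into this neighborhood. We cut the isotopy off near $\partial K$, where the family is already good. In this way the family becomes good on $\Gamma\times K$.

Beside an arc that lies in $\Sigma_0^-$ we can now choose a narrow box $Q=D^{n-1}\times[-2,2]$, disjoint from $\Gamma$ and $\Sigma_2$, with coordinates $(u,t)$ such that
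$$
T:=Q\cap\Sigma_0^-=\{|t|\le1\},\qquad \partial_t\in H_x\ \text{ for } t=\pm1,\qquad \sigma_\tau(\partial_t)>0\ \text{ on } Q\times K .
$$
Let $Q_0=\{|u|<1/2,\ |t|<2\}$. Let $U$ be the component containing $Q_0$ of the open set $Q_0\cup\big(\Sigma_0^+\setminus(\Sigma_1\cup\Gamma)\big)$.

\smallskip\noindent\emph{Step 2: all but one simplex.}
Triangulate $F$ smoothly, with $\Sigma_1$, $\Gamma$ and $Q$ as subcomplexes. The complement of $\Gamma\cup Q$ is connected. So we can list the $n$-simplices not in $Q$ as $\Delta_1,\dots,\Delta_m$, where $\inte\Delta_m\subset U$ and every other simplex shares with a later one an $(n-1)$-face not contained in $\Gamma$.

Suppose that $j<m$ and that the family is good on
$$
C=(F\times\partial K)\cup\big((\Gamma\cup Q\cup\Delta_1\cup\dots\cup\Delta_{j-1})\times K\big).
$$
We make it good over $\Delta=\Delta_j$ while fixing $C$. Say $\Delta\subset\Sigma_0^+$. Let $\Delta'$ be the later simplex, and let $L$ be the union of the $(n-1)$-faces of $\Delta$ other than $\Delta\cap\Delta'$.

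Reduce the family over $\Delta$ by Lemma~\ref{reduce}, and perturb $\eta$ so that $L\times K$ is thin near $Z$. Lemmas~\ref{raise}(2) and~\ref{shrink} move $Z$ off $L\times K$. The paths now lie in $\cR^+$ over a neighborhood of $L$. There is an isotopy of $F$, supported in the interior of $\Delta\cup\Delta'$, that pushes $\Delta$ within itself into this neighborhood. Applying (M2), cut off near $\partial K$, we obtain paths in $\cR^+$ over all of $\Delta$.

By a partition of unity, choose sections with pattern $P$ whose tangential components $\xi$ satisfy $df(\xi)>0$ on $(\Sigma_1\times K)\cap C$. Apply Lemma~\ref{raise}(2) with the plus sign, away from $C$, to the thin set $(\Sigma_1\cap\Delta)\times K$, and use (M1). Over $\Delta$ the paths still lie in $\cR^+$, and now both ends lie in $\cR(\Gamma)$. Lemma~\ref{paths} makes the family good over $\Delta$.

After this induction the family is good outside the interior of $B\times K'$, where $K'\subset\inte K$ is a ball and $B=D^{n-1}\times[0,1]$ is a box in $\inte\Delta_m$. Let $r$ be the last coordinate on $B$. We still have $\sigma_\tau(\partial_t)>0$ on $Q\times K$.

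\smallskip\noindent\emph{Step 3: concentrating $Z$ near parallel disks.}
Reduce the family over $V=\Sigma_0^+\cup Q$, taking $C$ to be the complement of the interior of $B\times K'$. Perturb $\eta$ so that $\{\eta r=0\}$ is thin near $Z$. Move $Z$ off this set by Lemmas~\ref{raise}(2) and~\ref{shrink}, and delete the set from $O$. Then $O=O_+\sqcup O_-$, with $\pm\eta r>0$ on $O_\pm$.

Choose cutoff functions $\chi_\pm$ that have compact support in $O_\pm$ and equal $1$ on $Z\cap O_\pm$. Choose $c>0$ so that $df(\eta)+c\chi_\pm|\eta r|>0$ on $O_\pm$. For an integer $N$, give the disk $D_j=\{r=j/N\}$, $0<j<N$, the sign $(-1)^j$ and the coorientation $(-1)^j\partial_r$. Let $\Lambda$ be the union of the sets $(D_j\times K)\cap\supp\chi_\pm$, each taken with the sign of $D_j$. Along the compact set $\Lambda$, the field $\eta$ crosses the disks in the positive direction.

For each $\epsilon>0$ there are smooth sawtooth functions $s_\pm(r)$ with $|s_\pm|\le3c/N$ whose slope is $\pm c$ except within $\epsilon$ of the disks of sign $\pm$. Put $h_\epsilon=\chi_+s_++\chi_-s_-$. On $O_\pm$, outside these exceptional layers,
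$$
\eta h_\epsilon=c\chi_\pm|\eta r|+s_\pm\,\eta\chi_\pm .
$$
Fix $N$ so large that, for every $\epsilon$, Lemma~\ref{raise}(1) applies to $h_\epsilon$ and $d(f+h_\epsilon)(\eta)>0$ outside the layers. By Lemma~\ref{shrink}, a suitable choice of $\epsilon$ will put $Z$ in any neighborhood of $\Lambda$ that we specify. We postpone this choice.

\smallskip\noindent\emph{Step 4: pulling the strip $T$ over $Z$.}
Let $S=\{t=0\}\subset Q$. Since $U$ is connected and $n\ge2$, an isotopy with compact support in $U$ carries $N-1$ disjoint small disks of $S\cap Q_0$ onto the disks $D_j$, respecting coorientations. Run this isotopy as $k$ moves from a collar of $\partial K$ to $K'$. This gives a family $\psi$ of diffeomorphisms of $F$. The fields $\zeta=\psi_*\partial_t$ and $\eta$ cross $\psi(S)$ in the same direction along $\Lambda$. By uniqueness of tubular neighborhoods, we can isotop $\psi$ near $\Lambda$, without changing it on $S$, so that $\zeta=\eta$ near $\Lambda$.

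Choose a thickness function $\theta=\theta_1+\theta_2\colon D^{n-1}\times K\to[0,1]$, whose two summands are nonnegative and have disjoint supports, and put
$$
T'=\psi(\{|t|\le\theta\})\subset F\times K.
$$
The function $\theta_1$ equals $1$ near $|u|=1$ and near $\partial K$. Its support is so close to these sets that $\psi$ is the identity near the part of $T$ over it. The function $\theta_2$ is positive on $\psi^{-1}(\Lambda)$. Its size and support are so small that the part of $T'$ over $\supp\theta_2$ lies in the region of $O$ where $\zeta=\eta$. Now choose $\epsilon$ and complete Step 3, so that $Z\subset\psi(\{|t|<\theta_2\})$.

We have $\sigma_{1/2}(\zeta)>0$ on the part of $T'$ over $\supp\theta$. Over $\supp\theta_1$ this is the defining property of $Q$, and over $\supp\theta_2$ it is (R3). So the points of $T'$ where $\sigma_{1/2}(\zeta)\le0$ form a compact subset of $\psi(S)\cap(U\times\inte K)$ that misses this part, and hence misses $Z$. Near these points $\sigma_{1/2}=\sigma(e)\in\cR^+$, and $\psi(S)$ is thin for $\zeta$ because it is transverse. Apply Lemma~\ref{raise}(2) with the plus sign in a small neighborhood of them, adding the track to the second half of the path. Now $\sigma_{1/2}(\zeta)>0$ on all of $T'$.

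This inequality persists when $\theta$ is replaced by the positive function $\theta'=\theta+\delta(1-\theta)$, for small $\delta>0$. Let $\kappa$ be a family of diffeomorphisms, supported in $\inte Q\times\inte K$, that change only $t$ and carry $T$ onto $\{|t|\le\theta'\}$. The family $\psi\circ\kappa$ is isotopic to the identity through families supported in $(U\cup\inte Q)\times\inte K$, which lies in $V\times K$. Apply (M2), adding the new piece of path to the second half.

The first half of each path is now constant, except at points over $\inte T$, where it lies in $\cR^-=\cR(\Gamma)$. The second half lies in $\cR^+$ over $V$, and over $T$ both of its ends are positive on $\partial_t$. Let $\cR'\subset\cR(\Gamma)$ be the relation obtained by requiring $\sigma(\partial_t)>0$ over $T$. Over $U\cup\inte Q$ we have $\cR'\subset\cR^+$, with equality off $T$. Outside a compact subset of $(U\cup\inte Q)\times\inte K$ the paths already lie in $\cR'$. So Lemma~\ref{paths} deforms the second halves into $\cR'$, and the family is good everywhere.
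\end{proof}

\subsection{Finding zigzags}

This is the only place where we use that $P$ is mixed.

\begin{lemma}\label{find}
Every family $\partial K\to\Emb(F,P)$ is homotopic to one with the following property. There are a triangulation of $K$ and a crossing arc $\gamma_v$ for each vertex $v$, such that the arcs at adjacent vertices are equal or disjoint. For $v\in\partial K$, the arc $\gamma_v$ is a zigzag of $e_k$ for all $k$ in the closed star of $v$ in $\partial K$.
\end{lemma}

\begin{proof}
Suppose first that there is a cusp point $p\in\Sigma_2\setminus\Sigma_3$. Take coordinates $y_1,\dots,y_n$ centered at $p$, with $y_1=a_0$ and with $y_2=a_1$ on $\Sigma_1$. At $p$ the vertical vector has $dy_1=0$, and $dy_2$ has the sign of $a_2(p)$. Reparametrize the family by cut-off shears $y_i\mapsto y_i+c_i(k)y_2$, $i\ge3$. These preserve $P$, and they can be chosen to make the vertical vector at $p$ a multiple of $\partial/\partial y_2$ for all $k$. Consider the arc
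$$
y_1=\operatorname{sign}(a_2(p))\,(y_2^2-\epsilon^2),\qquad |y_2|\le\epsilon,\qquad y_3=\dots=y_n=0,
$$
oriented so that $dy_2$ has the sign of $a_2(p)$. It is a crossing arc, and for small $\epsilon$ it is a zigzag of every $e_k$. We assign it to all vertices.

Now suppose that $\Sigma_2=\emptyset$. Since $F$ is connected, some component of $F\setminus\Sigma_1$ has folds of both kinds on its boundary. Let $E$ be its closure. Then $\partial E=E_{\rm in}\sqcup E_{\rm out}$, according to whether $H_x$ points into or out of $E$, and both parts are nonempty.

Fix $e\in\Emb(F,P)$. The map $\pi\circ e|_E$ extends to a local homeomorphism after open exterior collars are attached to $E$. By a \emph{line} we mean a line in $\R^n$ parallel to the $x_1$-axis, and by a \emph{segment} a connected set that maps injectively into a line. The union of the maximal segments in $E$ that meet $E_{\rm in}$ is closed, as is the corresponding union for $E_{\rm out}$. These two sets cover the connected set $E$, so some maximal segment meets both $E_{\rm in}$ and $E_{\rm out}$. Prolong it until it enters an exterior collar. Since it also touches the boundary of the other kind, an open set of nearby segments enter exterior collars of both kinds. By Sard's theorem, one of them lies over a line transverse to $\pi\circ e|_{\partial E}$. It contains a segment of $E$ that joins $E_{\rm in}$ and $E_{\rm out}$.

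Orient the segments of $E$ over this line by $x_1$, and orient $E$ by $\pi\circ e$. The map $(x_2,\dots,x_n)\circ e\colon E_{\rm in}\to\R^{n-1}$ has degree zero. Its local degrees have one sign at initial points of segments and the other sign at terminal points. So as many segments run from $E_{\rm in}$ to $E_{\rm out}$ as run the other way, and there is at least one of the first kind. Its tangent in $F$ is vertical at both ends, so it is a crossing arc, with $df(\dot\gamma)>0$ at the ends and $dx_1(\dot\gamma)>0$ between them.

By transversality, this arc persists and varies continuously when $e$ and the line are moved slightly. Cover $\partial K$ by the interiors of finitely many compact sets $K_i$ over which such arcs exist. We can then choose arcs $\gamma(i,j,k)$, for $k\in K_i$ and $0\le j\le\dim K$, over lines that depend only on $(i,j)$ and are all distinct. The shears $z\mapsto z+cx_1$ preserve $\partial_z$, so they deform the family within $\Emb(F,P)$. For large $c$, each $\gamma(i,j,k)$ becomes a zigzag of $e_k$.

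Take the barycentric subdivision of a fine triangulation of $\partial K$. To the barycenter $v$ of a $j$-simplex assign $\gamma_v=\gamma(i,j,v)$, where $K_i$ contains the star of $v$. Adjacent vertices have different values of $j$, and for fixed $k$ the arcs over different lines are disjoint. By uniform continuity, the required properties hold over $\partial K$ if the triangulation is fine enough.

We now have a simplicial map from $\partial K$ to the complex whose vertices are the crossing arcs in $E$ and whose simplices are the disjoint collections. By relative simplicial approximation, it remains to show that every finite subcomplex contracts within this complex. Replacing a vertex $\gamma$ by an arc that is disjoint from $\gamma$ and from its neighbors changes the inclusion by a homotopy. Using nearby parallel copies, we may therefore put the arcs in general position with each other and with one further arc $\gamma_0$. If they all miss $\gamma_0$, as they do when $n\ge3$, then the subcomplex lies in the star of $\gamma_0$.

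If $n=2$, let $\gamma$ be the arc through the last intersection point on $\gamma_0$. Follow $\gamma$ to this point and then follow $\gamma_0$ to its end, and push the result off toward the inside of the corner. The new crossing arc misses $\gamma$ and its neighbors, and it meets $\gamma_0$ fewer times than $\gamma$ does. Repeating this replacement removes all intersections with $\gamma_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take a map $(K,\partial K)\to(\cF,\Emb(F,P))$ and apply Lemma~\ref{find} to its boundary. For a simplex $\alpha$ of the triangulation, let $\Gamma_\alpha$ be the union of the arcs at its vertices. Let $K_\alpha$ be the intersection of the closed stars of these vertices in the barycentric subdivision. The polyhedra $K_\alpha$ cover $K$.

We deform the map, relative to $\partial K$, so that it sends $K_\alpha$ into $\cS(\Gamma_\alpha)$, by descending induction on $\dim\alpha$. When we reach $\alpha$, the union of $K_\alpha\cap\partial K$ with the sets $K_\beta$, $\beta\supsetneq\alpha$, already maps into $\cS(\Gamma_\alpha)$. Lemma~\ref{absorb} compresses $K_\alpha$ into $\cS(\Gamma_\alpha)$ relative to this union. The compressions for simplices of equal dimension are compatible, since the corresponding polyhedra meet only in sets $K_\beta$ already treated.

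In the end the map takes values in $\cS$, and Lemma~\ref{straighten} compresses it into $\Emb(F,P)$. So $\Emb(F,P)\subset\cF$ is a weak homotopy equivalence.
\end{proof}

\section{Obstructions}\label{obstructions}

We first ask when a pattern can be realized. Say that $P$ is \emph{balanced} for $e$ if
$$
\chi(M)=\sum_{j=0}^n(-1)^j\chi(\Sigma_j^-).
$$

\begin{corollary}\label{exist}
Let $P$ be mixed. An embedding $e\colon F\to\R^{n+1}$ is isotopic to one with pattern $P$ if and only if $P$ is balanced for $e$.
\end{corollary}

\begin{proof}
By Theorem~\ref{main} and Hopf's theorem, the condition is that $G_P(e)$ have degree zero. This degree is the total index of an extension of $w_P$ over $M$. The field $w_P$ points into $M$ along $\Sigma_0^-$, and into $\Sigma_{j-1}^-$ along $\Sigma_j^-$. Morse's formula states that the index of such a field is $\chi(M)-\sum_j(-1)^j\chi(\Sigma_j^-)$; see \cite{Morse} or \cite[Theorem 2.3]{Katz}.
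\end{proof}

\begin{corollary}\label{anyset}
Let $F\subset\R^{n+1}$, and let $\Sigma_1$ be any nonempty regular zero set of a function on $F$. Then an isotopy of $F$ makes $\Sigma_1$ the entire singular set of the projection, with only folds and cusps. In particular, the singular set can be made a single unknotted $(n-1)$-sphere.
\end{corollary}

\begin{proof}
We complete $\Sigma_1$ to a balanced mixed pattern with $\Sigma_3=\emptyset$. If $n$ is odd, take $\Sigma_2^-=\emptyset$, and let $\Sigma_1^-$ be a nonempty union of small balls with holes. Its Euler characteristic can be any integer. If $n$ is even, let $\Sigma_1^-$ be a nonempty union of small balls. Each contributes $-1$ or $+1$ to the sum, according to whether we put its boundary in $\Sigma_2^+$ or in $\Sigma_2^-$. For the last statement, take $\Sigma_1$ to bound a small ball in $F$.
\end{proof}

The hypothesis that $P$ is mixed cannot be dropped. A point of $e(F)$ farthest from the $z$-axis is singular and is not a concave fold. So if $e$ has a pattern that is not mixed, then all its singular points are convex folds. Each vertical line then meets $M$ in isolated fold points and in intervals with transverse ends, and $M$ is homeomorphic to $\Sigma_0^+\times[0,1]$. For example, take an essential separating curve on a genus-two surface for which $M$ is not a handlebody. Declaring this curve a convex fold gives a balanced pattern that cannot be realized.

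We turn to uniqueness, for $n=2$. Let $e,e'\in\Emb(F,P)$ be joined by an arbitrary isotopy $e_s$. The path $G_P(e_s)$, closed up by the straight lines to $\partial_z$ at its two ends, is a loop. We call its class
$$
d(e,e')\in\Pi=\pi_1(\Map(F,S^2),\partial_z)
$$
the \emph{difference class}. Evaluation at a point of $F$ has a section, so $\Pi$ is the group of homotopy classes of maps from the suspension of $F$ to $S^2$. For genus $g$ this suspension is homotopy equivalent to a wedge of $S^3$ and $2g$ copies of $S^2$. This gives an exact sequence
$$
0\to\pi_3(S^2)\to\Pi\to\ZZ^{2g}\to0 .
$$
So the difference class vanishes exactly when $2g$ degrees and then one Hopf invariant vanish.

\begin{theorem}\label{surfaces}
Let $P$ be a mixed pattern on a surface $F$, and let $e\in\Emb(F,P)$. The class $d(e,e')$ does not depend on the isotopy. It gives a bijection between $\Pi$ and the set of path components of $\Emb(F,P)$ that lie in the isotopy class of $e$. In particular, $e$ and $e'$ are isotopic through embeddings with pattern $P$ if and only if $d(e,e')$ is trivial.
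\end{theorem}

\begin{proof}
By Theorem~\ref{main}, these components correspond to the cosets in $\Pi$ of the image of $\pi_1(\Emb(F),e)$. We show that this image is trivial.

Let $e_s$ be a loop at $e$. Let $A_s\colon F\to GL^+(3)$ carry the differential and normal of $e$ to those of $e_s$. Then $G_P(e_s)=A_sG_P(e)$, so the image of the loop is represented by $A_s\partial_z$. Since $GL^+(3)\simeq SO(3)$ is doubly covered by $S^3$, we have $\pi_1\Map(F,GL^+(3))=\ZZ/2\oplus\ZZ$. The first summand consists of loops of constant maps, and it dies in $\Pi$ because $S^2$ is simply connected. The second is detected by the degree of $A\colon F\times S^1\to GL^+(3)\simeq SO(3)$. It suffices to show that this degree is zero.

Extend $e_s$ to an ambient isotopy $\Psi_s$ that respects normal tubular neighborhoods. Then $d\Psi_s=A_s$ along $e(F)$, and $\Psi_1$ is the identity near $e(F)$. The map $d\Psi$ is defined on all of $M\times[0,1]$, so up to sign the degree of $A$ is that of $d\Psi_1$ on $(M,\partial M)$. Extend $\Psi_1|_M$ by the identity to $\R^3$. By Cerf's theorem \cite{Cerf}, every compactly supported diffeomorphism of $\R^3$ is isotopic to the identity with compact support. So the degree is zero.
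\end{proof}

\begin{corollary}\label{sphere}
For every balanced mixed pattern $P$ on $S^2$, the space $\Emb(S^2,P)$ is weakly homotopy equivalent to $O(2)\times\Omega^3S^2$.
\end{corollary}

\begin{proof}
Take $e\in\Emb(S^2,P)$. By the Smale conjecture, proved by Hatcher \cite{H83}, the map $A\mapsto A\circ e$ is a weak equivalence $O(3)\to\Emb(S^2)$. Its composite with $G_P$ is homotopic to the map that sends $A$ to the constant $A\partial_z$. Evaluation at a point makes the homotopy fiber of this map a fibration over the homotopy fiber of $O(3)\to S^2$. The latter is equivalent to its subspace $O(2)$ of constant paths, and the part of the fibration over this subspace is $O(2)\times\Omega^3S^2$.
\end{proof}

\section{Examples}\label{examples}

Consider three parallel fold curves on $S^2$, with no cusps. The set $\Sigma_0^-$ is a disk together with an annulus, so every choice of convex and concave labels is balanced.

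\begin{example}
There are infinitely many embedded spheres in $\R^3$ with three fold curves and no cusps, up to reflection and pattern-preserving isotopy.
\end{example}

\begin{proof}
For any mixed labelling, $\Emb(S^2,P)$ has infinitely many components by Corollary~\ref{sphere}. The group of diffeomorphisms of $S^2$ preserving the three curves has finitely many components. So forgetting the parametrization and allowing reflections identifies each component with only finitely many others.
\end{proof}

This disagrees with Theorem 1.4 in the arXiv version of \cite{MN}, which counts exactly three such classes. We therefore give a direct check, using only Lemma~\ref{straighten}, that there are more than three. Reflections and pattern-preserving isotopies do not change the labels, and up to reversal there are four mixed labellings.

\begin{example}
All four mixed labellings of three parallel curves are realized by explicit spheres.
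\end{example}

\begin{proof}
The dumbbell and the mushroom, both surfaces of revolution, realize the two labellings with one concave curve. We describe the other two by the horizontal sections of $M$, from bottom to top. Material is added when a disk is born, a band is attached or a hole is filled, and there $\nn=-\partial_z$. Material is removed when a hole is punched, a cut is made or a disk dies, and there $\nn=\partial_z$. The embedding lies in $\cS$ if critical points of these two kinds lie in the interiors of $\Sigma_0^-$ and $\Sigma_0^+$ respectively, and if the upward gradient flow enters $\Sigma_0^+$ across the convex curves and leaves it across the concave ones.

For the first sphere, a disk is born at $p_1$ and punched at $p_2$. At $p_3$ we cut from the hole to the outer boundary. At $p_4$ a band joins the boundary arc that came from $p_1$ to the one that came from $p_2$. The new hole is filled at $p_5$, and the disk dies at $p_6$. Take small circles around $p_2$ and $p_5$, and the boundary of a larger neighborhood of the descending arc through $p_4$, which joins $p_1$ and $p_2$. The labels are concave, convex, concave.

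For the second sphere, a disk is born at $q_1$ and punched at $q_2$. Another disk is born inside the hole at $q_3$, and a band at $q_4$ joins it to the boundary of the hole. At $q_5$ we cut from the arc that came from $q_3$ to the outer boundary. At $q_6$ a band joins an arc from $q_3$ to the arc from $q_1$, in such a way that the arc from $q_2$ borders the new hole. This hole is filled at $q_7$, and the disk dies at $q_8$. Both ascending lines from $q_4$ end at $q_7$, and they form a loop separating $q_2$ from the other critical points off the loop. Let $\Sigma_0^-$ consist of a thin annulus around this loop and a thin disk around the descending arc through $q_6$, which joins $q_1$ and $q_3$. The flow enters the annulus and leaves the disk, so the labels are concave, concave, convex.
\end{proof}

\subsection{Questions}

\begin{enumerate}
\item \emph{Computing the difference class.} Is there a formula for the Hopf invariant in Theorem~\ref{surfaces} in terms of labelled apparent contours?
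\item \emph{Complexity.} How many crossings must the apparent contour of a sphere with three fold curves have, as a function of this invariant?
\item \emph{Fixed curves.} Our isotopies carry the singular set along with the hypersurface, while the invariant $\delta$ of \cite{Hass} concerns a curve held fixed in space. Which fixed collections of curves on a given surface can be made its entire fold set?
\item \emph{Higher codimension.} Does Theorem~\ref{main} have an analogue for knotted surfaces in $\R^4$ projected to a plane?
\end{enumerate}

\end{document}
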